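\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\ax{\mathcal Z}
\newcommand\BB{\mathcal B}
\newcommand\OO{\mathcal O}
\newcommand\KK{\mathcal K}
\newcommand\LL{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\title[Cowling's theorem with a flow-independent rate]
{Cowling's antidynamo theorem with an optimal decay rate independent of the flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an axisymmetric magnetic field in a compressible fluid with variable density $\rho$ and magnetic diffusivity $\eta$ decays exponentially, at a rate which does not depend on the velocity. This was known only for weak variations of $\rho$ and $\eta$. In a spherically stratified shell, the decay time is at most exponential in $\|(\rho\eta)'\|_{L^2}$ for the poloidal field and in $\|\rho'\|_{L^2}$ for the toroidal field. For every stratification we construct steady flows which give matching lower bounds in terms of the same norms on interior intervals. In particular, if the conductivity has a jump, however small, incompressible flows can make the decay arbitrarily slow.
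\end{abstract}

\maketitle

\section{Introduction}

We study the magnetic field $B$ of a conducting fluid which fills a smooth bounded domain $G\subset\R^3$ and is surrounded by an insulator:
\be\label{induction}
\begin{gathered}
\partial_tB=\curl(v\times B-\eta\curl B)\ \text{ in }G,\\
\curl B=0\ \text{ in }\R^3\setminus\overline G,\qquad \dv B=0\ \text{ in }\R^3 .
\end{gathered}
\ee
The velocity $v$, the density $\rho$ and the magnetic diffusivity $\eta$ (the reciprocal of the conductivity) may depend on $x$ and $t$. We assume that, for some $K\ge1$,
\begin{gather}
\partial_t\rho+\dv(\rho v)=0\ \text{ in }G,\qquad v\cdot\nu=0\ \text{ on }\partial G,\label{mass}\\
K^{-1}\le\rho\le K,\qquad K^{-1}\le\eta\le K.\label{bounds}
\end{gather}
The domain and all the fields are invariant under rotations about the axis $\ax=\{r=0\}$ of the cylindrical coordinates $(r,\theta,z)$, and each component of $\R^3\setminus\overline G$ meets $\ax$. Balls, spherical shells and solid tori are allowed. We write
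$$B=B_p+r^2T\,\nabla\theta,\qquad B_p=\nabla P\times\nabla\theta,$$
where $2\pi P(r,z)$ is the flux of $B$ through the disc of radius $r$ at height $z$ centered on $\ax$, and $T=B_\theta/r$. In the absence of an applied loop voltage, \eqref{induction} takes the standard form (see \cite{IJ,KT})
\begin{gather}
\partial_tP+v\cdot\nabla P=\eta\,\Delta_*P\ \text{ in }G,\qquad \Delta_*P=0\ \text{ in }\R^3\setminus\overline G,\label{eqP}\\
\partial_tT+\dv(Tv)=\dv\bigl(\eta r^{-2}\nabla(r^2T)\bigr)+B_p\cdot\nabla\Omega\ \text{ in }G,\qquad T=0\ \text{ in }\R^3\setminus G,\label{eqT}
\end{gather}
off the axis, with $\Delta_*=\Delta-\frac2r\partial_r$ and $\Omega=v_\theta/r$. The functions $P$ and $T$ describe the poloidal and the toroidal parts of the field.

By Cowling's theorem \cite{Co}, no such field can be maintained by the motion of the fluid. For the theorem to say something about a planet or a star, one also has to know how long the field can survive. The following is known.
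\begin{itemize}
\item If $\rho$ and $\eta$ are constant, no flow can increase the decay time of $P$ by more than a fixed factor (Backus \cite{Ba}).
\item For compressible fluids the theorem itself was questioned in \cite{TR}, in connection with the almost axisymmetric field of Saturn. This led to the decay results of \cite{HP,LM,IJ}, and finally to the proof by Kaiser and Tilgner \cite{KT} that the whole field decays exponentially. The rates depend on $v$, and an example in \cite{KT} shows that they can be very small at large magnetic Reynolds numbers.
\item For weak variations of $\rho$ and $\eta$, the rates remain comparable to those of a fluid at rest \cite{KT}.
\end{itemize}

These works leave open whether a fast enough flow can slow down the decay at will in a fluid whose stratification is given but not weak. Our aim is to answer this question. We show that {\it there is a decay rate which does not depend on the flow}, and we find its optimal dependence on the gradients of $\rho$ and $\eta$.

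We first estimate the poloidal and toroidal fluxes, with constants in which the meridional velocity does not appear at all. We then deduce that the magnetic energy decays at the same rate, after a transient amplification which is at most polynomial in the size of $v$. Finally, we construct slowly decaying fields for an arbitrary spherical stratification. They show that our rates are optimal, and that the answer is reversed for stratifications which are not locally in $H^1$.

Spherically stratified conductors are considered in Section \ref{sec-main} and general ones in Section \ref{sec-gen}. Section \ref{sec-opt} contains the statements on optimality, and Sections \ref{sec-aux}--\ref{sec-proofopt} the proofs.

\medskip

We use the following conventions. Unless stated otherwise, $v,\rho,\eta$ are smooth in $\overline G\times[0,\infty)$, and $B$ is a classical solution: it is continuous, smooth up to $\partial G$ from each side, and $O(|x|^{-3})$ at infinity, locally uniformly in time. Thus $P$ is $C^1$ in $x$ across $\partial G$, is $O(r^2)$ near $\ax$, and tends to zero at infinity. These smoothness assumptions are only qualitative. We set
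$$a=\rho\eta,\qquad J=\curl B,\qquad R=|x|,\qquad y=z/R,$$
and we recall that
\be\label{spherical}
\Delta_*=\partial_R^2+R^{-2}(1-y^2)\,\partial_y^2 .
\ee
The norm of $L^p(\R^3)$ is written $\|\cdot\|_p$. Except in Sections \ref{sec-opt} and \ref{sec-proofopt}, the positive constants $c,C,C_0$ depend only on $G$, $K$ and the exponent $q$ of Section~\ref{sec-gen}. They never depend on $v$.

\section{Main results. The case of a spherical stratification}\label{sec-main}

We start with the case of main interest in geophysics, in which the results are the most precise. In this section $G$ is a shell $\{R_1<|x|<R_2\}$ with $R_1>0$, or a ball $\{|x|<R_2\}$ (we then set $R_1=0$), and $\rho,\eta$ are functions of $R$ and $t$ only. We define
\be\label{Mrad}
M_P=\sup_{t\ge0}\|\partial_R(\rho\eta)\|_{L^2(R_1,R_2)},\qquad M_T=\sup_{t\ge0}\|\partial_R\rho\|_{L^2(R_1,R_2)},
\ee
except that for the ball we add $M_P$ to the right-hand side of the second formula.

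\subsection{Decay of the poloidal and toroidal fluxes}

\begin{thm}\label{thmflux}
There is $C_0\ge2$, depending only on $G$ and $K$, such that the following holds with
\be\label{rates}
\lambda_P=e^{-C_0(1+M_P)},\qquad \lambda_T=e^{-C_0(1+M_T)}.
\ee
If \eqref{mass}--\eqref{bounds} are satisfied, then for every solution of \eqref{eqP}--\eqref{eqT} and all $t\ge0$,
\begin{align}
\|P(t)\|_\infty&\le 2e^{-\lambda_Pt}\|P(0)\|_\infty,\label{decayP}\\
\|T(t)\|_1&\le 2e^{-\lambda_Tt}\|T(0)\|_1+2\int_0^te^{-\lambda_T(t-s)}\|(B_p\cdot\nabla\Omega)(s)\|_{L^1(G)}\,ds.\label{decayT}
\end{align}
\end{thm}

Here $\|T\|_1=2\pi\iint|B_\theta|\,dr\,dz$ measures the unsigned toroidal flux, and the integral in \eqref{decayT} is its production by differential rotation. No smallness is assumed, and no time derivative of $\rho$ or $\eta$ enters the estimates. In a shell, $\lambda_T$ involves no derivative of $\eta$ at all.

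Let us indicate the difficulty. By \eqref{mass}, the velocity disappears when \eqref{eqP} is tested with $\rho f(P)$. This cancellation is the basis of \cite{Ba}, and of the estimates which are uniform over incompressible drifts, see for instance \cite{BKNR}. But it leaves a drift $\nabla(\rho\eta)$, which the usual choice $f(P)=P$ can absorb only if it is small. We prove instead a pointwise lower bound for the nonnegative solution $\|P(0)\|_\infty-P$. Its logarithm solves a viscous Hamilton--Jacobi equation, and we run De Giorgi's iteration on the quadratic term of that equation rather than on the diffusion term. This is why the exponents in \eqref{rates} are linear in $M_P$ and $M_T$. The use of the logarithm to obtain sharp Harnack constants goes back to \cite{BG}, and De Giorgi's method was applied to Hamilton--Jacobi equations in \cite{CV}. The insulator carries no mass, so the iteration gains nothing there. It is controlled by duality, and a second duality argument gives \eqref{decayT}.

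\subsection{Decay of the magnetic energy}

A fast flow can stretch the field before it decays, so an energy estimate must involve $v$. It turns out that $v$ enters only through a polynomial factor.

\begin{thm}\label{thmenergy}
In the setting of Theorem \ref{thmflux}, let $\lambda=\min(\lambda_P,\lambda_T)$ and assume that $V:=1+\sup_{G\times[0,\infty)}|v|$ is finite. Then
\be\label{decayB}
\|B(t)\|_2\le C\,V^{13/2}\,(1+t)\,e^{-\lambda t}\,\|B(0)\|_2,\qquad t\ge0 .
\ee
\end{thm}

In our units $V-1$ is the magnetic Reynolds number. Hence, for a given stratification, the time needed to lose half of the initial energy grows at most logarithmically with that number. We have not tried to optimize the power of $V$.

\section{Extension to general conductors}\label{sec-gen}

We now allow any domain $G$ as in the introduction and any axisymmetric $\rho,\eta$. Let $\Sigma=G\cap\{x_2=0\}$ be the meridional section of $G$, with the planar Lebesgue measure.

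\begin{thm}\label{thmgen}
Let $2<q\le\infty$ and
\be\label{Mgen}
M_P=\sup_{t\ge0}\|\nabla(\rho\eta)\|_{L^q(\Sigma)},\qquad M_T=M_P+\sup_{t\ge0}\|\nabla\rho\|_{L^q(\Sigma)}.
\ee
Under \eqref{mass}--\eqref{bounds}, the estimates \eqref{decayP}, \eqref{decayT} and \eqref{decayB} hold with the rates \eqref{rates}, and with constants depending only on $G$, $K$ and $q$.
\end{thm}

No equation of motion is imposed on $v$. The theorem therefore applies to smooth axisymmetric solutions of the full compressible magnetohydrodynamic system, as long as \eqref{bounds} holds and the quantities \eqref{Mgen} stay bounded.

\section{Optimality of the decay rates}\label{sec-opt}

Let $G$ be a shell or a ball. We fix a compact interval $I$ of positive length and radii $R_1<R_1'<\min I<\max I<R_2'<R_2$, and we set
$$\KK_0=\{R\in I,\ |y|\le\tfrac14\},\qquad \KK=\{R_1'\le R\le R_2',\ |y|\le\tfrac34\}.$$
The next result shows that the norms in \eqref{Mrad} govern the decay for every stratification, and not only for special examples.

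\begin{thm}\label{thmopt}
There are $c_1,C_1>0$, depending only on $K,I,R_1',R_2'$, with the following property. Let $\rho=\rho(R)$ and $\eta=\eta(R)$ satisfy \eqref{bounds}, and let $C_1\le\Lambda<\infty$.

\smallskip
(i) If $\|(\rho\eta)'\|_{L^2(I)}\ge\Lambda$, there is a steady meridional flow $v$, supported in $\KK$ and with $\dv(\rho v)=0$, such that every nonnegative solution of \eqref{eqP} satisfies
\be\label{lowP}
P(x,t)\ge\tfrac14\exp\bigl(-e^{-c_1\Lambda}\,t\bigr)\inf_{\KK}P(0),\qquad x\in\KK_0,\ t\ge0 .
\ee

(ii) If $\|\rho'\|_{L^2(I)}\ge\Lambda$, there is such a flow for which every solution of \eqref{eqT} with $P\equiv0$ and $T(0)\ge0$ satisfies
\be\label{lowT}
\|T(t)\|_1\ge\tfrac14\exp\bigl(-e^{-c_1\Lambda}\,t\bigr)\int_{\KK_0}T(0),\qquad t\ge0 .
\ee

(iii) Assertion (i) remains true if $\rho$ and $\eta$ are only Riemann integrable. In that case $\|(\rho\eta)'\|_{L^2(I)}=\infty$ if $\rho\eta\notin H^1(I)$, and \eqref{lowP} holds almost everywhere for any nonnegative $P\in H^1_{loc}(G\times[0,\infty))$ which solves $\eta^{-1}(\partial_tP+v\cdot\nabla P)=\Delta_*P$ weakly in $G\setminus\ax$.
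\end{thm}

Note that $P\ge0$ as soon as $P(0)\ge0$, by Lemma \ref{lemmax} below. For a fixed smooth stratification, let $\tau_P$ be the supremum of the decay times (the reciprocals of the exponential decay rates) of $\|P(t)\|_\infty$, over all flows satisfying \eqref{mass} and all solutions. Theorems \ref{thmflux} and \ref{thmopt} give
$$c_1\|(\rho\eta)'\|_{L^2(I)}\ \le\ \log\tau_P\ \le\ C_0\bigl(1+\|(\rho\eta)'\|_{L^2(R_1,R_2)}\bigr),$$
provided the norm on the left is at least $C_1$. In a shell, the same holds for purely toroidal fields, with $\rho$ in place of $\rho\eta$. We point out three other consequences. In all of them $\rho=1$, so that the flows are smooth and incompressible, and $\eps>0$ is as small as we wish.
\begin{itemize}
\item The choice $\eta=1+\eps\sin(MR/\eps)$, with $M$ large, shows that the dependence of $\lambda_P$ on $M_P$ in Theorem \ref{thmgen} is optimal for each $q\in(2,\infty]$, up to the value of $C_0$. Exchanging $\rho$ and $\eta$ gives the same conclusion for $\lambda_T$.
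\item Mollifications of $\eta=1+\eps|R-R_*|^{1/2}$, with $R_*$ in the interior of $I$, are bounded in $W^{1,q}$ for each $q<2$, and unbounded in $H^1(I)$. Hence Theorem \ref{thmgen} is false for every $q<2$.
\item If $\eta=1$ for $R<R_*$ and $\eta=1+\eps$ for $R\ge R_*$, then by (iii) steady flows produce arbitrarily long decay times. Thus the result of Backus does not survive an arbitrarily small jump of the conductivity inside the fluid.
\end{itemize}

The last example should be compared with the case of a constant diffusivity, where incompressible stirring can increase exit times, but only by a bounded amount \cite{BKNR,INRZ}.

\begin{rem}
We do not know whether \eqref{decayP} holds with some rate depending only on $G$, $K$ and $M_P$ in the limiting case $q=2$ of \eqref{Mgen}. We also make no claim on the optimal dependence on $K$, and the lower bounds do not see variations of $\rho$ and $\eta$ which concentrate at $\partial G$.
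\end{rem}

\section{Auxiliary results}\label{sec-aux}

In Sections \ref{sec-aux}--\ref{sec-proofenergy} we assume the hypotheses of either Theorem \ref{thmflux} or Theorem \ref{thmgen}. All functions are axisymmetric.

\subsection{The adjoint of the toroidal equation}

To an axisymmetric open set $E\subset\R^3$ we associate the open set $E_5\subset\R^4\times\R$ which has the same description in the variables $(r,z)$, $r$ being now the norm in $\R^4$. If $E$ is smooth then so is $E_5$. The operator $\Delta_5=\Delta+\frac2r\partial_r$ acts as the Laplacian of $\R^5$, and $\Delta_*(r^2f)=r^2\Delta_5f$.

Given $t_1>0$ and $g\in C_c^\infty(G\setminus\ax)$, we consider the backward problem
\be\label{eqQ}
\begin{gathered}
-\partial_tQ-v\cdot\nabla Q=r^2\dv(\eta r^{-2}\nabla Q)\ \text{ in }G\times(0,t_1),\\
Q=0\ \text{ on }\partial G,\qquad Q(t_1)=g.
\end{gathered}
\ee
For $Q=r^2\tilde Q$ the equation becomes
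$$-\partial_t\tilde Q=\eta\Delta_5\tilde Q+(v+\nabla\eta)\cdot\nabla\tilde Q+\tfrac2r(v_r+\partial_r\eta)\tilde Q,$$
which is uniformly parabolic with smooth coefficients in $\overline{G_5}$. Hence \eqref{eqQ} has a solution such that $Q/r^2$ is smooth up to the boundary. We extend it by zero outside $G$. Let us multiply \eqref{eqT} by $Q$ and integrate by parts over $G\cap\{r>\eps\}$. The terms on $\{r=\eps\}$ are $O(\eps^2)$, so that
\be\label{duality}
\begin{aligned}
\int_GT(t_1)g-\int_GT(0)Q(0)&=\int_0^{t_1}\!\!\int_GQ\,B_p\cdot\nabla\Omega\\
&=-\int_0^{t_1}\!\!\int_G\Omega\,B_p\cdot\nabla Q .
\end{aligned}
\ee

We treat $P$ and $Q$ together. From now on, $U$ and $b$ are given by one of the following cases:
\begin{itemize}
\item[(P)] $U$ is a constant multiple of $P$, and $b=0$;
\item[(Q)] $U$ is a constant multiple of $Q(\cdot,t_1-t)$, $0\le t\le t_1$, and $b=\rho\nabla\eta$.
\end{itemize}
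In case (Q) we evaluate $v,\rho,\eta$ at time $t_1-t$ and change the sign of $v$. This preserves \eqref{mass} and \eqref{bounds}. In both cases $U$ vanishes on $\ax$ and at infinity, and
\be\label{eqU}
\rho(\partial_tU+v\cdot\nabla U)=a\Delta_*U+b\cdot\nabla U\ \text{ in }G,\qquad\Delta_*U=0\ \text{ in }\R^3\setminus\overline G .
\ee
We fix $R_0$ such that $\overline G\subset\{|x|<R_0\}$, and we set $\BB=\{|x|<64R_0\}$. The first part of the next lemma is classical \cite{LM,IJ}.

\begin{lem}\label{lemmax}
Let $S\ge0$. If $U(t_0)\le S$ in $G$, then for all $t\ge t_0$ we have $U(t)\le S$ in $\R^3$, and $U(t)\le S/2$ outside $\BB$.
\end{lem}

\begin{proof}
If the first claim fails, then for some $\eps>0$ and $t'>t_0$ the function $U-\eps(t-t_0)$ has a maximum larger than $S$ in $\R^3\times[t_0,t']$, at a point $(x,t)$ with $x\notin\ax$. If $x\in G$ then $t>t_0$, and we contradict \eqref{eqU}. In case (Q) there is no other possibility. In case (P), the strong maximum principle excludes $x\notin\overline G$, because each exterior component meets $\ax$. If $x\in\partial G$, then $\nabla U(x,t)=0$ since $U$ is $C^1$, and this contradicts Hopf's lemma in the exterior.

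Next, let $h=(R_0/R)^{1/3}\bigl(1+\sqrt{1-y^2}\,\bigr)$. By \eqref{spherical},
$$\Delta_*h\le\bigl(\tfrac89-1\bigr)R^{-2}(R_0/R)^{1/3}<0\quad\text{off the axis}.$$
Comparison in $\{R>R_0\}\setminus\ax$ gives $U\le Sh$ there, and $h\le\frac12$ outside $\BB$.
\end{proof}

\subsection{The drift created by the stratification}

We set
$$N=1+M_P,\quad\OO=\BB\setminus\ax\ \text{ in case (P)};\qquad N=1+M_T,\quad\OO=G\setminus\ax\ \text{ in case (Q)}.$$

\begin{lem}\label{lemdrift}
Let $\gamma=\frac12$ in the setting of Theorem \ref{thmflux}, and $\gamma=1-\frac2q$ in that of Theorem \ref{thmgen}. At each fixed time, $a$ extends to a function in $H^1_{loc}(\R^3\setminus\ax)$ with values in $[K^{-2},K^2]$, and there is $F\ge0$ such that $\int_\OO F^2\le CN^2$ and, for all $0\le\varphi\in C_c^1(\OO)$,
\begin{gather}
\int\Bigl(\nabla a-b+\frac{2a}re_r\Bigr)\cdot\nabla\varphi\ \ge\ -\int F|\nabla\varphi|,\label{F1}\\
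\int F^2\varphi^2\le CN^2\|\varphi\|_2^{2\gamma}\|\nabla\varphi\|_2^{2-2\gamma}.\label{F2}
\end{gather}
\end{lem}

\begin{proof}
Suppose that $a$ has been extended continuously, and let $a_0(z)$ be its value on $\ax$. Since $\varphi$ vanishes near $\ax$,
$$\int\frac{a_0}r\,\partial_r\varphi\,dx=2\pi\iint a_0(z)\,\partial_r\varphi\,dr\,dz=0 .$$
Hence \eqref{F1} holds with
\be\label{defF}
F=|\nabla a-b|+2r^{-1}|a-a_0| .
\ee
Observe that $\nabla a-b=\eta\nabla\rho$ in case (Q).

\smallskip
{\bf Case 1:} the setting of Theorem \ref{thmgen}. We extend $a$ from the smooth planar set $\Sigma$ by a Sobolev extension operator, truncate it at the levels $K^{\pm2}$, and rotate its restriction to the half-plane $\Pi=\{r>0\}$. Then $\|\nabla a\|_{L^q(\Pi)}\le CN$. By Hardy's inequality in the variable $r$, the function \eqref{defF} (taken to be zero outside $\OO$) satisfies $\|F\|_{L^q(\Pi)}\le CN$. This bounds $\int_\OO F^2$.

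Let $g=r\varphi^2$ and let $n\ge2$ be an integer. Integrating $\partial_r(\varphi^n)$ from $r$ to $\infty$, we see that $g^{n/2}(r,z)$ is at most the integral of $n\,r^{n/2}\varphi^{n-1}|\nabla\varphi|$ over the horizontal half-line through $(r,z)$. The same is true for the vertical line. We multiply these two bounds and integrate over $\Pi$:
$$\iint_\Pi g^n\le\Bigl(n\iint_\Pi g^{(n-1)/2}\,r^{1/2}|\nabla\varphi|\Bigr)^2\le n^2\|\nabla\varphi\|_2^2\iint_\Pi g^{n-1}.$$
By induction and interpolation, $\|g\|_{L^s(\Pi)}\le C(s)\|\varphi\|_2^{2/s}\|\nabla\varphi\|_2^{2-2/s}$ for $1\le s<\infty$. H\"older's inequality with $s=1/\gamma$ gives \eqref{F2}.

\smallskip
{\bf Case 2:} the setting of Theorem \ref{thmflux}. We extend $a(R)$ by constants. Then
$$|a-a_0|=|a(R)-a(|z|)|\le M_P(R-|z|)^{1/2}\le M_P\,rR^{-1/2}.$$
In case (P), and in case (Q) for the ball, the function \eqref{defF} thus satisfies
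\be\label{Frad}
F\le f(R)+CNR^{-1/2},\qquad\text{with }\|f\|_{L^2(0,\infty)}\le CN .
\ee
In case (Q) for the shell we make another choice. The field $X=e_r/r-x/R^2$ is tangent to the spheres centered at the origin, so $\dv(aX)=-a/R^2$ off the axis, and $\int aX\cdot\nabla\varphi\ge0$. Therefore \eqref{F1} holds with $F=\eta|\partial_R\rho|+2a/R$, which again satisfies \eqref{Frad} in $G$.

The bound on $\int_\OO F^2$ is clear from \eqref{Frad}. Inequality \eqref{F2} follows from \eqref{Frad} and from
$$\sup_{R>0}\int_{|x|=R}\varphi^2\le2\|\varphi\|_2\|\nabla\varphi\|_2,\qquad\int\frac{\varphi^2}{|x|}\le\|\varphi\|_2\|\nabla\varphi\|_2,$$
both obtained by integrating $\dv(\varphi^2x/|x|)$.
\end{proof}

\subsection{An estimate in the insulator}

The next lemma bounds a volume integral by a boundary integral through an adjoint Dirichlet problem. Duality arguments of this type are used, for instance, in \cite{LeB} and \cite[Section 7]{SS}.

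\begin{lem}\label{lemext}
Let $E=\BB\setminus\overline G$ and $\varphi\in C_c^1(\BB\setminus\ax)$. If $\varphi^2\in C^2(\overline E)$ and $\Delta_*(\varphi^2)\ge0$ in $E$, then
$$\|\varphi\|_2^2\le C\|\varphi\|_{L^2(G)}\|\nabla\varphi\|_2 .$$
\end{lem}

\begin{proof}
Let $\zeta\ge0$ solve $-\Delta_5\zeta=1$ in the smooth bounded set $E_5$, with $\zeta=0$ on $\partial E_5$. It is a function of $(r,z)$, and $|\nabla\zeta|\le C$. Since $e_r/r$ is divergence free off the axis, $\Delta_5$ is the formal adjoint of $\Delta_*$ for the Lebesgue measure of $\R^3$. By Green's formula and the trace inequality,
$$\int_E\varphi^2=-\int_E\zeta\,\Delta_*(\varphi^2)+\int_{\partial G}\varphi^2|\nabla\zeta|\le C\int_{\partial G}\varphi^2\le C\|\varphi\|_{L^2(G)}\|\varphi\|_{H^1(G)}.$$
We add $\int_G\varphi^2$ and use Poincar\'e's inequality in $\BB$.
\end{proof}

\section{Proof of the flux estimates (Theorems \ref{thmflux} and \ref{thmgen})}\label{sec-proofflux}

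The main step is the following lower bound for the nonnegative solution $1-U$.

\begin{prop}\label{propkey}
If $U(0)\le1$ in $G$, then $1-U\ge\frac12e^{-CN}$ in $G$ at time $t=1/N$.
\end{prop}

\begin{proof}
By Lemma \ref{lemmax}, $U\le1$ at all later times. For $\eps>0$ we set
$$W=-\log\bigl(2(1-U+\eps)\bigr).$$
By the same lemma, $\{W(t)\ge0\}=\{U(t)\ge\frac12+\eps\}$ is a compact subset of $\OO$. Near this set $W(t)$ is $C^1$ and piecewise smooth. With $a$ extended as in Lemma \ref{lemdrift}, and with $\rho=0$, $b=0$ outside $G$, the two equations in \eqref{eqU} give
\be\label{eqW}
\rho(\partial_tW+v\cdot\nabla W)-a\Delta_*W-b\cdot\nabla W+a|\nabla W|^2=0\quad\text{a.e. in }\OO .
\ee
None of the constants below depends on $\eps$.

\smallskip
{\bf Step 1.} {\it Energy inequalities.} Let $k\ge0$ and $w=(W-kN)_+$. We multiply \eqref{eqW} by $w^2$ and integrate. By \eqref{mass} the velocity drops out, and
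$$\frac13\frac d{dt}\int_G\rho w^3+\int a(2w+w^2)|\nabla w|^2=-\int\Bigl(\nabla a-b+\frac{2a}re_r\Bigr)\cdot\nabla\frac{w^3}3 .$$
By \eqref{F1}, the right-hand side is at most
$$\int Fw^2|\nabla w|\le\frac12\int aw^2|\nabla w|^2+C\int F^2w^2 .$$
We discard the term $2aw|\nabla w|^2$, and pass to the unknown $u_k=(W/N-k)_+$ and to the time $\tau=Nt$. This yields
\be\label{DG1}
\frac d{d\tau}\int_G\rho u_k^3+c\|\nabla(u_k^2)\|_2^2\le CN^{-2}\int F^2u_k^2 .
\ee
Since $u_k^4$ is a convex $C^2$ function of $U$, Lemma \ref{lemext} applies to $\varphi=u_k^2$. Together with \eqref{F2} it gives
\be\label{DG2}
N^{-2}\int F^2u_k^4\le C\Bigl(\int_Gu_k^4\Bigr)^{\gamma/2}\|\nabla(u_k^2)\|_2^{2-\gamma}.
\ee

\smallskip
{\bf Step 2.} {\it A bound which does not depend on the initial data.} By the Cauchy--Schwarz inequality, Lemma \ref{lemdrift} and Poincar\'e's inequality in $\BB$,
$$N^{-2}\int F^2u_0^2\le N^{-2}\Bigl(\int_\OO F^2\Bigr)^{1/2}\Bigl(\int F^2u_0^4\Bigr)^{1/2}\le C\|\nabla(u_0^2)\|_2 .$$
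Hence $m(\tau)=\int_G\rho u_0^3$ satisfies
\be\label{DG3}
m'+c\|\nabla(u_0^2)\|_2^2\le C .
\ee
Moreover $m^{4/3}\le C\int_Gu_0^4\le C\|\nabla(u_0^2)\|_2^2$, so that $m'+cm^{4/3}\le C$. By comparison, $m(\tau)\le C(1+\tau^{-3})$, whatever the value of $m(0)$. Integrating \eqref{DG3}, we get
\be\label{DG4}
\sup_{1/2\le\tau\le1}\int_Gu_0^3+\int_{1/2}^1\|\nabla(u_0^2)\|_2^2\,d\tau\le C .
\ee

\smallskip
{\bf Step 3.} {\it Iteration.} Let $L\ge1$. For $j\ge0$ we set
$$k_j=L(1-2^{-j}),\qquad\delta_j=L2^{-j-2},\qquad l_j=k_j+\delta_j=k_{j+1}-\delta_j,\qquad\tau_j=1-2^{-j-1},$$
$$Y_j=\sup_{\tau_j\le\tau\le1}\int_Gu_{k_j}^3+\int_{\tau_j}^1\|\nabla(u_{k_j}^2)\|_2^2\,d\tau .$$
Then $Y_j\le Y_0\le C$ by \eqref{DG4}. The H\"older and Sobolev inequalities give
\be\label{DG5}
\int_{\tau_j}^1\!\int_Gu_{k_j}^6\le\int_{\tau_j}^1\Bigl(\int_Gu_{k_j}^3\Bigr)^{2/3}\|u_{k_j}^2\|_6^2\,d\tau\le CY_j^{5/3}.
\ee
We also have the pointwise inequalities
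$$u_{k_{j+1}}^3\le\delta_j^{-3}u_{k_j}^6,\quad u_{k_{j+1}}^2\le\delta_j^{-2}u_{l_j}^4,\quad u_{l_j}^4\le\delta_j^{-2}u_{k_j}^6,\quad|\nabla(u_{l_j}^2)|\le|\nabla(u_{k_j}^2)| .$$
We take $k=k_{j+1}$ in \eqref{DG1} and bound its right-hand side by means of \eqref{DG2} with $k=l_j$. We then integrate in time, starting from a point of $[\tau_j,\tau_{j+1}]$, and average over that point. By \eqref{DG5} and H\"older's inequality,
$$Y_{j+1}\le C2^j\delta_j^{-3}Y_j^{5/3}+C\delta_j^{-2}\bigl(\delta_j^{-2}Y_j^{5/3}\bigr)^{\gamma/2}Y_j^{1-\gamma/2}\le CL^{-2}16^j\,Y_j^{1+\gamma/3}.$$
Since $Y_0\le C$, we can fix $L=L(G,K,q)$ so large that $CL^{-2}Y_0^{\gamma/3}\le16^{-3/\gamma}$. By induction, $Y_j\le16^{-3j/\gamma}Y_0\to0$. Thus $u_L=0$ in $G$ at $\tau=1$, that is, $W\le LN$ in $G$ at $t=1/N$. It remains to let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{decayP} and \eqref{decayT}]
Let $\lambda=e^{-C_0N}$, where $C_0\ge2$ is so large that $\lambda$ does not exceed the lower bound in Proposition \ref{propkey}. The hypotheses are invariant under forward translations in time, and $1/N\le1$. Applying Proposition \ref{propkey} and Lemma \ref{lemmax} to multiples of $\pm U$, we find that $\|U(t)\|_\infty$ is nonincreasing and that $\|U(t+1)\|_\infty\le(1-\lambda)\|U(t)\|_\infty$. Therefore $\|U(t)\|_\infty\le2e^{-\lambda t}\|U(0)\|_\infty$.

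In case (P) this is \eqref{decayP}. In case (Q) it reads
\be\label{decayQ}
\|Q(s)\|_\infty\le2e^{-\lambda_T(t_1-s)}\|g\|_\infty,\qquad0\le s\le t_1 .
\ee
We insert this into the first equality in \eqref{duality} and take the supremum over all $g$ with $|g|\le1$. This gives \eqref{decayT} at $t=t_1$.
\end{proof}

\section{Proof of the energy estimate (Theorems \ref{thmenergy} and \ref{thmgen})}\label{sec-proofenergy}

We set $\Phi=\|P\|_\infty+\|T\|_1$. Recall that $|B_p|=|\nabla P|/r$, $J_\theta=-\Delta_*P/r$, and $\|B\|_6\le C\|\nabla B\|_2=C\|J\|_2$. Note also that $\lambda\le\frac14$.

\smallskip
{\bf Step 1.} {\it Interpolation inequalities.} Let $U$ be $P$ or $Q$. Hardy's inequality in the variable $r$ gives $\|U/r^2\|_2\le\|\nabla U/r\|_2$. As $1/r\in L^1(G)$, H\"older's inequality then yields
\be\label{hardy}
\int_G\frac{U^2}{r^2}\le\|U\|_\infty^{4/3}\int_G\Bigl(\frac{U^2}{r^4}\Bigr)^{1/3}r^{-2/3}\le C\|U\|_\infty^{4/3}\|\nabla U/r\|_2^{2/3}.
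\ee
Integrating by parts, we have $\|B_p\|_2^2=\int_GJ_\theta P/r$. We also have $\|B_\theta\|_2\le\|B_\theta\|_1^{2/5}\|B\|_6^{3/5}$. With \eqref{hardy}, these relations give
\be\label{interp}
\|B_p\|_2\le C\|J_\theta\|_2^{3/5}\|P\|_\infty^{2/5},\qquad\|B\|_2\le C\|J\|_2^{3/5}\Phi^{2/5}.
\ee
Finally, $|P|$ attains its maximum in $\overline G$, and $2\pi P$ is the flux of $B$ through a disc. Hence $\|P\|_\infty\le C\|\nabla B\|_2$, by the trace inequality. Also $\|T\|_1\le\|B\|_6\|1/r\|_{L^{6/5}(G)}$. In view of \eqref{interp} we obtain
\be\label{byJ}
\Phi+\|B\|_2\le C\|J\|_2 .
\ee

\smallskip
{\bf Step 2.} {\it The energy is controlled by the fluxes.} We multiply \eqref{eqP} by $-r^{-2}\Delta_*P$ and \eqref{eqT} by $r^2T$. After integration by parts and Young's inequality we get the usual energy inequalities
\be\label{energy}
\begin{aligned}
\frac d{dt}\|B_p\|_2^2+c\|J_\theta\|_2^2&\le CV^2\|B_p\|_2^2,\\
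\frac d{dt}\|B\|_2^2+c\|J\|_2^2&\le CV^2\|B\|_2^2 .
\end{aligned}
\ee
By \eqref{interp} and Young's inequality again,
\be\label{energy2}
\begin{aligned}
\frac d{dt}\|B_p\|_2^2+V^2\|B_p\|_2^2&\le CV^5\|P\|_\infty^2,\\
\frac d{dt}\|B\|_2^2+V^2\|B\|_2^2&\le CV^5\Phi^2 .
\end{aligned}
\ee
Let $X=\|J(0)\|_2$. The first of these inequalities, \eqref{decayP} and \eqref{byJ} imply
\be\label{decayBp}
\|B_p(t)\|_2\le CV^{3/2}e^{-\lambda t}X .
\ee

\smallskip
{\bf Step 3.} {\it The production of toroidal flux.} Let $Q$ solve \eqref{eqQ} with $|g|\le1$, and let $0\le n<t_1$ be an integer. For $0\le s\le s_n:=\min(1,t_1-n)$, denote by $h(s)$ and $D(s)$ the values of $\|Q/r\|_2^2$ and $\|\nabla Q/r\|_2^2$ at time $t_1-n-s$. At these times $|Q|\le S:=2e^{-\lambda n}$, by \eqref{decayQ}. Testing \eqref{eqQ} with $Q/r^2$ gives $h'+cD\le CV^2h$, while $h\le CS^{4/3}D^{1/3}$ by \eqref{hardy}. Consequently,
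\begin{align*}
(s^{3/4}h)'+cs^{3/4}D&\le C(s^{-1/2}+V^2)S^{4/3}(s^{3/4}D)^{1/3}\\
&\le\frac c2s^{3/4}D+CS^2(s^{-3/4}+V^3).
\end{align*}
Thus $\int_0^{s_n}s^{3/4}D\,ds\le CV^3S^2$, and by the Cauchy--Schwarz inequality
$$\int_0^{s_n}D^{1/2}\,ds\le CV^{3/2}e^{-\lambda n}.$$
We now use the second equality in \eqref{duality}, in which $|\Omega\,B_p\cdot\nabla Q|\le V|B_p|\,|\nabla Q|/r$. Summing over $n$ and taking \eqref{decayBp} into account, we arrive at
$$\Phi(t_1)\le CV^4(1+t_1)e^{-\lambda t_1}X,\qquad t_1>0.$$
The second inequality in \eqref{energy2} then gives
\be\label{almost}
\|B(t)\|_2\le CV^{11/2}(1+t)e^{-\lambda t}\|J(0)\|_2 .
\ee

\smallskip
{\bf Step 4.} {\it Conclusion.} By \eqref{energy}, $\|B(t)\|_2\le C\|B(0)\|_2$ for $t\le V^{-2}$, and there is $t_0\le V^{-2}$ such that $\|J(t_0)\|_2\le CV\|B(0)\|_2$. Applying \eqref{almost} with initial time $t_0$, we obtain \eqref{decayB}. Theorems \ref{thmflux}, \ref{thmenergy} and \ref{thmgen} are proved. \qed

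\section{Proof of optimality (Theorem \ref{thmopt})}\label{sec-proofopt}

A fast steady flow averages the diffusion operator along its closed streamlines \cite{FW}. We bend the streamlines, according to the stratification, so that the averaged operator acquires a strong inward drift. The averaging is made rigorous by a corrector, as in the perturbed test function method \cite{Ev}. In the next lemma the variables are $(s,y)\in\R^2$, and $\{f,g\}=f_sg_y-f_yg_s$.

\begin{lem}\label{lemsub}
Let $\mathcal R=(s_1,s_2)\times(-\frac34,\frac34)$ and let $I\subset(s_1,s_2)$ be a compact interval. Consider
$$\LL=A(s)\partial_s^2+A_1(s,y)\partial_y^2,$$
where $A$ is Riemann integrable, and a function $A_0$ on $\mathcal R$. Assume that $A,A_0,A_1$, and the lengths of $I$ and of the two components of $(s_1,s_2)\setminus I$, all lie in $[K_1^{-1},K_1]$. There are $c,C>0$, depending only on $K_1$, with the following property.

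If $C\le\Lambda<\infty$ and $\|A'\|_{L^2(I)}\ge\Lambda$, then there exist $\Psi\in C_c^\infty(\mathcal R)$, a smooth domain $\omega\Subset\mathcal R$ containing $I\times[-\frac14,\frac14]$, a number $0<\lambda\le e^{-c\Lambda}$, and functions $f^\pm\in C^\infty(\overline\omega)$, such that
\begin{gather}
\LL f^\pm\pm\{\Psi,f^\pm\}+\lambda A_0f^\pm\ge0\quad\text{in }\omega,\label{sub1}\\
f^\pm\le1\ \text{ in }\omega,\qquad f^\pm\le0\ \text{ on }\partial\omega,\qquad f^\pm\ge\tfrac14\ \text{ on }I\times[-\tfrac14,\tfrac14].\label{sub2}
\end{gather}
\end{lem}

\begin{proof}
In this proof the constants depend only on $K_1$, and test functions on $I$ are supported in its interior.

\smallskip
{\bf Step 1.} {\it Choice of the deformation.} Let $S$ be the supremum of $|\int A\zeta''|$ over all test functions $\zeta$ on $I$ with $\|\zeta'\|_{L^2}\le1$. Fix a test function $\xi_0$ with $\int\xi_0=1$ and $\|\xi_0\|_{C^1}\le C$. Any test function $\xi$ can be written as $\zeta'+\xi_0\int\xi$, with $\zeta$ a test function. Hence $|\int A\xi'|\le C(S+1)\|\xi\|_{L^2}$, so that $\Lambda\le\|A'\|_{L^2(I)}\le C(S+1)$. For large $\Lambda$ we can therefore find a test function $\zeta$ with
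$$\|\zeta'\|_{L^2}\le1,\qquad|\zeta|\le\tfrac1{20},\qquad\int_IA\zeta''\le-c\Lambda-1 .$$
Since $A\zeta''$ is Riemann integrable and vanishes near the endpoints of $I$, there is a test function $\beta$ such that
\be\label{beta}
\beta\ge A\zeta'',\qquad\int_I\beta\le-c\Lambda .
\ee

\smallskip
{\bf Step 2.} {\it The streamlines.} Fix a smooth convex function $\kappa_0$ on $\R$, vanishing exactly on $(-\infty,0]$, with $\kappa_0(1/(2K_1))=1$. Let $\kappa(s)=\kappa_0(\mathrm{dist}(s,I))$ and
$$\psi(s,y)=\sqrt{y^2+\kappa(s)}+\zeta(s),\qquad\omega=\{\psi<\tfrac12\}.$$
The set $\{\psi\le\frac58\}$ is compact in $\mathcal R$, and $\psi$ is smooth where $\psi>\frac1{20}$. For $\frac14\le\sigma\le\frac12$, the level set $\Gamma_\sigma=\{\psi=\sigma\}$ is a smooth closed curve on which $\nabla\psi\ne0$. It consists of the two arcs $y=\pm(\sigma-\zeta(s))$, $s\in I$, and of two caps which do not depend on $\zeta$. We equip it with the measure $d\mathfrak m=dl/|\nabla\psi|$, which is the time along the flow of the vector field $\{\psi,\cdot\}$. On the two arcs $d\mathfrak m=ds$, and $c\le\mathfrak m(\Gamma_\sigma)\le C$. Since $\psi=|y|+\zeta(s)$ for $s\in I$, we have
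\be\label{psibounds}
\LL\psi\le\beta+C,\qquad A\psi_s^2+A_1\psi_y^2\le C(1+\zeta'^2)\qquad\text{in }\{\tfrac14\le\psi\le\tfrac12\}.
\ee

\smallskip
{\bf Step 3.} {\it A subsolution of the averaged problem.} Fix a smooth nondecreasing function $\xi$, equal to $0$ on $(-\infty,\frac5{16}]$ and to $1$ on $[\frac38,\infty)$. For large $\mu$ and for $\sigma\le\frac12$ we set
$$\phi(\sigma)=\int_\sigma^{1/2}\mu e^{\mu(\sigma'-1/2)}\xi(\sigma')\,d\sigma' .$$
Then $0\le\phi\le1$, $\phi(\frac12)=0$, and $\phi\ge\frac12$ for $\sigma\le\frac38$. Moreover $\phi'\le0$, $\phi'<0$ on $[\frac38,\frac12]$, and
$$0\ge\phi''\ge\mu\phi'-C\mu e^{-\mu/8}\,\mathbf 1_{\{\sigma\le3/8\}}.$$
By \eqref{psibounds},
$$\LL(\phi(\psi))\ge g:=(\beta+C)\,\phi'(\psi)+C(1+\zeta'^2)\,\phi''(\psi)\quad\text{in }\omega .$$
The function $g$ is smooth in $\overline\omega$ and vanishes where $\psi\le\frac5{16}$. Let $\bar g(\sigma)$ be its mean value on $\Gamma_\sigma$ with respect to $\mathfrak m$, extended by zero for $\sigma<\frac14$. By \eqref{beta} and $\|\zeta'\|_{L^2}\le1$,
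$$\mathfrak m(\Gamma_\sigma)\,\bar g(\sigma)\ge(c\Lambda-C-C\mu)|\phi'(\sigma)|-C\mu e^{-\mu/8}\,\mathbf 1_{\{\sigma\le3/8\}}.$$
We take for $\mu$ a small fixed multiple of $\Lambda$, and we set $\lambda=e^{-\mu/16}$. If $\Lambda$ is large, the factor in front of $|\phi'|$ is at least $1$. Considering separately $\sigma\le\frac38$ and $\sigma>\frac38$, we find
\be\label{strict}
\inf_{\sigma\le1/2}\bigl(\bar g(\sigma)+\lambda K_1^{-1}\phi(\sigma)\bigr)>0 .
\ee

\smallskip
{\bf Step 4.} {\it The corrector.} The function $\bar g(\psi)-g$ has zero integral over each period of the flow of $\{\psi,\cdot\}$. Integrating it along this flow, starting from a transversal segment, we obtain $Z\in C^\infty(\overline\omega)$ such that
$$\{\psi,Z\}=\bar g(\psi)-g,\qquad Z=0\ \text{ where }\psi\le\tfrac5{16}.$$
Let $\chi$ be a smooth function which is constant on $(-\infty,\frac18]$, zero on $[\frac58,\infty)$, and such that $\chi'=1$ on $[\frac14,\frac12]$. For $H>0$ we set
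$$\Psi=H\chi(\psi),\qquad f^\pm=\phi(\psi)+H^{-1}\bigl(\pm Z-\max_{\overline\omega}|Z|\bigr).$$
Then $\pm\{\Psi,f^\pm\}=\bar g(\psi)-g$. As $H\to\infty$, all the other parameters being fixed,
$$\LL f^\pm\pm\{\Psi,f^\pm\}+\lambda A_0f^\pm\ge\bar g(\psi)+\lambda K_1^{-1}\phi(\psi)-O(H^{-1}),$$
uniformly in $\omega$. By \eqref{strict}, we have \eqref{sub1} for large $H$. So is \eqref{sub2} satisfied for large $H$, because $\psi\le\frac38$ on $I\times[-\frac14,\frac14]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmopt}]
Given a smooth function $\Psi(R,y)$ supported in $\KK$, we define
$$v=\rho^{-1}\,\nabla\Psi\times\nabla\theta .$$
This flow is steady and meridional, $\dv(\rho v)=0$, and $\rho R^2\,v\cdot\nabla f=\Psi_Rf_y-\Psi_yf_R$ for any function $f(R,y)$.

\smallskip
(i) and (iii). We take $s=R\in(R_1',R_2')$. By \eqref{spherical}, equation \eqref{eqP} multiplied by $\rho R^2$ is
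$$A_0\partial_tP+\{\Psi,P\}=\LL P,\qquad A_0=\rho R^2,\quad A=aR^2,\quad A_1=a(1-y^2).$$
Since $\|A'\|_{L^2(I)}\ge c\|a'\|_{L^2(I)}-C$, Lemma \ref{lemsub} applies, with a fixed multiple of $\Lambda$, if $C_1$ is large. We identify $\omega$ with the corresponding solid torus in $\KK$. By \eqref{sub1}--\eqref{sub2}, the function $\underline P=e^{-\lambda t}f^-\inf_\KK P(0)$ is a subsolution in $\omega$, and $\underline P\le P$ on $\partial\omega$ and at $t=0$. We test the inequality
$$\eta^{-1}(\partial_t+v\cdot\nabla)(\underline P-P)\le\Delta_*(\underline P-P)$$
with $h=(\underline P-P)_+$. As $\eta$ does not depend on $t$, and $v$ and $1/r$ are bounded in $\omega$, we get $\frac d{dt}\int_\omega h^2/\eta\le C'\int_\omega h^2/\eta$ for some finite $C'$. Hence $h=0$, and \eqref{lowP} follows from \eqref{sub2}. This argument uses no smoothness of $\rho$ and $\eta$.

\smallskip
(ii) We now take $s=\int_{R_1'}^RdR/\eta$, a smooth change of variable which is bi-Lipschitz with constant $K$. We have
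$$r^2\dv(\eta r^{-2}\nabla Q)=\partial_R(\eta\,\partial_RQ)+\eta R^{-2}(1-y^2)\,\partial_y^2Q .$$
Thus equation \eqref{eqQ}, multiplied by $\rho\eta R^2$, becomes
$$-A_0\partial_tQ-\{\Psi,Q\}=\LL Q,\qquad A_0=\rho\eta R^2,\quad A=\rho R^2,\quad A_1=\rho\eta^2(1-y^2).$$
On the image of $I$, the $L^2$ norm of $dA/ds$ is at least $c\|\rho'\|_{L^2(I)}-C$, so Lemma \ref{lemsub} applies again. In \eqref{eqQ} we choose $0\le g\le1$ with $g=1$ on $\KK$. Then $Q\ge0$ by Lemma \ref{lemmax}, and comparison in $\omega$ gives $Q(0)\ge e^{-\lambda t_1}f^+$ there. Since $P\equiv0$, identity \eqref{duality} yields
$$\|T(t_1)\|_1\ge\int_GT(t_1)g=\int_GT(0)Q(0)\ge\tfrac14e^{-\lambda t_1}\int_{\KK_0}T(0),$$
which is \eqref{lowT}.
\end{proof}

\end{document}
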